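\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\ds}{\partial_s}
\newcommand{\T}{\mathbb{T}}
\newcommand{\x}{\bm{x}}
\newcommand{\vv}{\bm{v}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ini}{\mathrm{in}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\begin{center}
{\Large\bf A short proof of the well-posedness\\[0.5ex] for the motion of an inextensible closed string}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
Iguchi and Takayama recently proved that the initial value problem for an inextensible closed string
is well-posed locally in time in $H^m\times H^{m-1}$ for $m\geq3$.
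Their proof rests on a detailed analysis of a periodic Green's function, which gives the strict positivity of the tension.
We give a short self-contained proof of the same theorem without the Green's function.
The positivity is obtained by dividing the equation for the tension by the tension itself and integrating.
The solution is then constructed from ordinary differential equations by one energy identity.
The same tools also give short proofs of their blow-up criterion and of their bounds for the Green's function,
with an improved lower bound.
\end{abstract}

\section{Introduction}\label{sec:intro}
Consider a closed string of length $2\pi$ which bends freely but cannot be stretched.
Let $\x(s,t)\in\mathbb{R}^3$ be the position at time $t$ of the point with arc length parameter $s\in\T=\mathbb{R}/2\pi\mathbb{Z}$,
and let $\tau(s,t)$ be the tension there. The free motion of the string obeys
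\begin{align}
\label{Eq}
&\ddot{\x}-(\tau\x')'=\bm{0} \quad\mbox{in}\quad \T\times(0,T),\\
\label{Constraint}
&|\x'|=1 \quad\mbox{in}\quad \T\times(0,T),
\end{align}
where a dot stands for $\partial_t$ and a prime for $\ds$. We prescribe
\begin{equation}\label{IC}
(\x,\dot{\x})|_{t=0}=(\x_0^\ini,\x_1^\ini) \quad\mbox{in}\quad\T,
\end{equation}
with data compatible with \eqref{Constraint} in the sense that
\begin{equation}\label{CC}
|\x_0^{\ini\,\prime}|=1,\quad \x_0^{\ini\,\prime}\cdot\x_1^{\ini\,\prime}=0 \quad\mbox{in}\quad\T.
\end{equation}
The tension is the Lagrange multiplier of the constraint. At each time it is recovered from the position and the velocity by solving
\begin{equation}\label{BVP}
-\tau''+|\x''|^2\tau=|\dot{\x}'|^2 \quad\mbox{in}\quad\T.
\end{equation}

The purpose of this paper is to give a simpler proof of the following theorem of Iguchi and Takayama \cite[Theorem 1.1]{IT}.

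\begin{theorem}\label{Th:LWP}
Let $M_*>0$. There are $T>0$ and $C>0$, depending only on $M_*$, with the following property.
Let $m\geq3$ be an integer and let $(\x_0^\ini,\x_1^\ini)\in H^m\times H^{m-1}$ satisfy \eqref{CC} and
\[
\|\x_1^{\ini\,\prime}\|_{L^2}\geq M_*^{-1},\quad \|\x_0^\ini\|_{H^3}+\|\x_1^\ini\|_{H^2}\leq M_*.
\]
Then \eqref{Eq}--\eqref{IC} has exactly one solution in the class
\begin{equation}\label{Class}
\x\in C^0([0,T];H^m)\cap C^1([0,T];H^{m-1}),\quad \tau\in C^0([0,T];H^m),
\end{equation}
and $\tau\geq C^{-1}$ on $\T\times[0,T]$.
\end{theorem}

\begin{remark}\label{Re:compare}\rm
(1) The proof in \cite{IT} represents the Green's function of \eqref{BVP} by fundamental solutions
and estimates it, together with its derivatives, in a chain of eight lemmas and propositions.
We replace all of this by the Riesz representation theorem and the inequality
\begin{equation}\label{Key}
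\|(\log\tau)'\|_{L^2}\leq\|\x''\|_{L^2},
\end{equation}
which results from dividing \eqref{BVP} by $\tau$ and integrating.

(2) In \cite{IT} the solution is obtained by iterating linear hyperbolic problems,
with a hierarchy of constants and an estimate of $\dot\tau$ drawn from the time derivative of \eqref{BVP}.
We use Galerkin approximations, which are controlled by a single scalar quantity, and need no existence theory for hyperbolic equations.
One Lipschitz estimate for the tension serves to solve the approximate problems, to bound $\dot\tau$, to pass to the limit, and to prove uniqueness.
Fenchel's theorem and the conservation laws, used in \cite{IT} in recovering \eqref{Constraint}, are not needed for Theorem \ref{Th:LWP} either.

(3) We keep from \cite{IT} the reduction to \eqref{Eq} and \eqref{BVP} through a wave equation for $|\x'|^2-1$,
the energies weighted by the tension, and the norms in which the tension and the difference of two tensions are estimated.
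\end{remark}

The other two theorems of \cite{IT} also admit short proofs, although we use neither of them for Theorem \ref{Th:LWP}.
The first is the blow-up criterion \cite[Theorem 1.3]{IT}.
With \eqref{Key} at hand, the modified energy used there becomes unnecessary.

\begin{theorem}\label{Th:BUC}
Let $m\geq3$ be an integer and $0<T<\infty$.
Suppose that $(\x,\tau)$ solves \eqref{Eq}--\eqref{Constraint} and belongs to the class \eqref{Class} with $[0,T)$ in place of $[0,T]$.
If $\int_0^T\|\x''(t)\|_{H^1}^2\dd t<\infty$, then the solution extends beyond $T$ in the same class.
\end{theorem}

The second, \cite[Theorem 1.4]{IT}, concerns the equation
\begin{equation}\label{ODE}
-u''+au=f \quad\mbox{in}\quad\T.
\end{equation}

\begin{theorem}\label{Th:Green}
Let $a\in L^1$ satisfy $a\geq0$ and $\|a\|_{L^1}>0$, and put $\alpha=\frac{\pi}{2}\|a\|_{L^1}$.
The Green's function of \eqref{ODE} satisfies
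\[
\frac{\exp(-\min\{\alpha,\sqrt{\alpha}\})}{\|a\|_{L^1}}\leq G(s,\sigma)\leq\frac{1+\alpha}{\|a\|_{L^1}}
\quad\mbox{for}\quad (s,\sigma)\in\T\times\T.
\]
\end{theorem}

\begin{remark}\rm
The lower bound in \cite{IT} has $\exp(-\alpha)$ in the numerator.
The rate $\sqrt{\alpha}$ is the correct one as $\alpha\to\infty$.
Indeed, for a constant $a=\lambda^2$ with $\lambda>0$ we have $\sqrt{\alpha}=\pi\lambda$,
while $\min G=(2\lambda\sinh\pi\lambda)^{-1}$; see \cite[Remark 1.5]{IT}.
\end{remark}

Most earlier existence results for classical solutions concern a string with a free end, where the tension degenerates.
Reeken \cite{Reeken} treated an infinite hanging string near equilibrium,
Preston \cite{Preston2011} a finite string without gravity, which he approximated by chains,
and Iguchi and Takayama \cite{IT-apriori,IT-hanging} a finite string under gravity.
The periodic case is discussed in an appendix of Preston \cite{Preston2012},
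where upper and lower bounds for the periodic Green's function already appear \cite[Proposition A.3]{Preston2012}.
Shi and Vorotnikov \cite{ShiVorotnikov} applied these bounds to a parabolic flow of loops.
They also bounded the $L^2$ norm of the curvature from below by Wirtinger's inequality, as we do.

The individual devices used below are classical.
Testing an equation with the reciprocal of a positive supersolution is the logarithmic estimate of Moser \cite{Moser}.
Regularization followed by energy estimates and compactness is a standard scheme for quasilinear hyperbolic systems;
see Taylor \cite[Chapter 16]{Taylor}.
The mollifier argument in Lemma \ref{lem:energy} is that of Friedrichs \cite{Friedrichs}.
The Lyapunov-type inequality \eqref{Osc} and its use on logarithms are familiar in the theory of periodic differential inequalities,
for which we refer to Lomtatidze \cite{Lomtatidze}.
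For the space-time $L^1$ bound of the tension in Section \ref{sec:BUC}, compare \c{S}eng\"ul and Vorotnikov \cite{SengulVorotnikov}.
We prove everything that we need from these sources.

\medskip
The paper is arranged as follows.
Section \ref{sec:ODE} treats \eqref{ODE}, and Section \ref{sec:tau} derives three estimates for the tension.
In Section \ref{sec:equiv} we prove the energy identity and use it to exchange \eqref{Constraint} for \eqref{BVP}.
Section \ref{sec:WP} completes the proof of Theorem \ref{Th:LWP}.
Sections \ref{sec:Green} and \ref{sec:BUC} contain the proofs of Theorems \ref{Th:Green} and \ref{Th:BUC}, respectively,
and may be skipped by a reader interested only in Theorem \ref{Th:LWP}.

\medskip
\noindent
{\bf Notation}. \
$L^p$, $W^{k,p}$, and $H^k$ are the Lebesgue and Sobolev spaces on $\T$.
We write $\|\cdot\|$ and $(\cdot,\cdot)_{L^2}$ for the norm and the inner product of $L^2$,
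and put $X^k=H^k\times H^{k-1}$ and $\osc w=\max w-\min w$.
By $f\lesssim g$ we mean $f\leq Cg$ with a constant whose dependence is specified in the context,
and by $f\simeq g$ we mean $f\lesssim g\lesssim f$.
We freely use the embeddings $H^1\subset L^\infty$ and $L^1\subset H^{-1}$,
Wirtinger's inequality $\|u\|\leq\|u'\|$ for $u$ of mean zero, and the product estimate
\begin{equation}\label{Product}
\|(\ds^if)(\ds^jg)\|\lesssim\|f\|_{H^1}\|g\|_{H^{i+j}}+\|f\|_{H^{i+j}}\|g\|_{H^1}.
\end{equation}
The last one is Young's convolution inequality for the Fourier coefficients,
combined with $|k|^i|l|^j\leq|k|^{i+j}+|l|^{i+j}$ and $\|\hat f\|_{\ell^1}\lesssim\|f\|_{H^1}$.
In particular, $H^k$ is an algebra for $k\geq1$, and by duality $\|fg\|_{H^{-1}}\lesssim\|f\|_{H^1}\|g\|_{H^{-1}}$.

\section{Periodic boundary value problem}\label{sec:ODE}
In this section $a$ and $\alpha$ are as in Theorem \ref{Th:Green}, and implicit constants are absolute.

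\subsection{Solvability and positivity}

\begin{lemma}\label{lem:solve}
For each $f\in H^{-1}$ there is a unique solution $u\in H^1$ of \eqref{ODE}, and
$\|u\|_{H^1}\lesssim(1+\|a\|_{L^1}^{-1})\|f\|_{H^{-1}}$.
\end{lemma}

\begin{proof}
The quadratic form $Q(\phi)=\int_\T(|\phi'|^2+a\phi^2)\dd s$ is bounded on $H^1$. Since
\[
\|\phi\|_{L^\infty}\leq\min|\phi|+\|\phi'\|_{L^1}\leq\bigl(\|a\|_{L^1}^{-1/2}+\sqrt{2\pi}\bigr)Q(\phi)^{1/2},
\]
we also have $\|\phi\|_{H^1}^2\lesssim(1+\|a\|_{L^1}^{-1})Q(\phi)$.
The lemma follows from the Riesz representation theorem.
\end{proof}

\begin{lemma}\label{lem:log}
Let $f\in L^1$ satisfy $f\geq0$ and $\mu:=\|f\|_{L^1}/\|a\|_{L^1}>0$.
Then the solution $u$ of \eqref{ODE} takes the value $\mu$, and
\[
\min u\geq\mu\exp(-\sqrt{\alpha}),\qquad \|(\log u)'\|^2\leq\|a\|_{L^1}.
\]
\end{lemma}

\begin{proof}
We test \eqref{ODE} with three functions.
The function $\phi=\min\{u,0\}$ gives $Q(\phi)\leq0$, so that $u\geq0$.
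The function $1$ gives $\int_\T a(u-\mu)\dd s=0$, so that $u$ takes the value $\mu$.
The function $(u+\varepsilon)^{-1}$ with $\varepsilon>0$ gives, for $w=\log(u+\varepsilon)$,
\[
\|w'\|^2=\int_\T\frac{au-f}{u+\varepsilon}\,\dd s\leq\|a\|_{L^1}.
\]
By periodicity $\osc w\leq\frac12\|w'\|_{L^1}\leq\sqrt{\alpha}$, and hence $u+\varepsilon\geq\mu\exp(-\sqrt{\alpha})$.
Now let $\varepsilon\to0$.
\end{proof}

\subsection{Estimates of the Green's function}\label{sec:Green}

\begin{proof}[Proof of Theorem \ref{Th:Green}]
We claim that if $w\in W^{2,1}$ and $w''\leq g$ with $0\leq g\in L^1$, then
\begin{equation}\label{Osc}
\osc w\leq\tfrac{\pi}{2}\|g\|_{L^1}.
\end{equation}
Indeed, suppose that $d=\osc w>0$.
Then $w$ rises by $d$ along an arc of some length $\ell$ and falls by $d$ along the complementary arc.
Hence $w'(s_1)=-d/(2\pi-\ell)$ and $w'(s_2)=d/\ell$ for some $s_1<s_2<s_1+2\pi$, and
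$\|g\|_{L^1}\geq w'(s_2)-w'(s_1)\geq2d/\pi$.

Let $f\geq0$ with $\|f\|_{L^1}=1$.
The solution $u\in W^{2,1}$ of \eqref{ODE} is positive and satisfies $(-u)''\leq f$ and $(\log u)''\leq u''/u\leq a$.
Thus $\osc u\leq\frac{\pi}{2}$ and $\osc\log u\leq\alpha$.
Together with Lemma \ref{lem:log}, in which now $\mu=\|a\|_{L^1}^{-1}$, this shows that $u$ obeys the asserted bounds.
If $f$ runs through an approximate identity at $\sigma$, then $f\to\delta_\sigma$ in $H^{-1}$,
and $u\to G(\cdot,\sigma)$ uniformly by Lemma \ref{lem:solve}.
\end{proof}

\section{Estimates for the tension}\label{sec:tau}
For $U=(\x,\vv)\in X^3$ with $\|\x''\|>0$, let $\tau[U]\in H^1$ be the solution of
\begin{equation}\label{BVP2}
-\tau''+|\x''|^2\tau=|\vv'|^2 \quad\mbox{in}\quad\T.
\end{equation}
Lemmas \ref{lem:solve} and \ref{lem:log} give
\begin{equation}\label{T1}
\|\vv'\|^2\lesssim\min\tau[U]\lesssim\|\tau[U]\|_{H^1}\lesssim\|\vv'\|^2,
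\end{equation}
with constants depending only on a positive lower bound and an upper bound of $\|\x''\|$.
We put
\[
\mathcal{B}_M=\{U\in X^3 \mid \|U\|_{X^3}\leq M,\ \|\x''\|\geq M^{-1}\}.
\]

\begin{lemma}\label{lem:tau}
Let $m\geq3$ be an integer and $M>0$. Then
\begin{align}
\label{T2}
&\|\tau[U]\|_{H^m}\leq C(m,M)\|U\|_{X^m} &&\mbox{for}\quad U\in\mathcal{B}_M\cap X^m,\\
\label{T3}
&\|\tau[U]-\tau[\tilde U]\|_{H^1}\leq C(M)\|U-\tilde U\|_{X^1} &&\mbox{for}\quad U,\tilde U\in\mathcal{B}_M.
\end{align}
\end{lemma}

\begin{proof}
Write $\tau=\tau[U]$ and $\tilde\tau=\tau[\tilde U]$.
The functions $\x''$, $\vv'$, and $\tau$ are bounded in $H^1$ by $C(M)$.
Therefore \eqref{BVP2} and \eqref{Product} yield
\[
\|\tau\|_{H^{k+2}}\lesssim\|\tau\|_{H^k}+\|\tau''\|_{H^k}\lesssim\|\tau\|_{H^k}+\|U\|_{X^{k+2}}
\quad\mbox{for}\quad 0\leq k\leq m-2.
\]
Since $\|\tau\|_{H^1}\lesssim\|U\|_{X^2}$ by \eqref{T1}, we get \eqref{T2} by induction. Next,
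\[
(-\ds^2+|\x''|^2)(\tau-\tilde\tau)
=(\vv+\tilde{\vv})'\cdot(\vv-\tilde{\vv})'-\tilde\tau(\x+\tilde{\x})''\cdot(\x-\tilde{\x})''.
\]
The factors $(\vv+\tilde{\vv})'$ and $\tilde\tau(\x+\tilde{\x})''$ are bounded in $H^1$,
so the $H^{-1}$ norm of the right-hand side is at most $C(M)\|U-\tilde U\|_{X^1}$.
Lemma \ref{lem:solve} gives \eqref{T3}.
\end{proof}

\section{Energy identity and equivalence of the systems}\label{sec:equiv}
The next lemma is all that we need about the linear wave equation. The function $y$ may be scalar or vector valued.

\begin{lemma}\label{lem:energy}
Let $\tau$ be positive and Lipschitz continuous on $\T\times[0,T]$.
Suppose that $(y,\dot y)\in L^\infty(0,T;X^1)$ and $f:=\ddot y-(\tau y')'\in L^\infty(0,T;L^2)$.
Then $(y,\dot y)\in C^0([0,T];X^1)$, and the energy $e(y)=\|y\|^2+\|\dot y\|^2+\|\sqrt{\tau}y'\|^2$ is Lipschitz continuous in $t$ with
\begin{equation}\label{EI}
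\ddt e(y)=2(y+f,\dot y)_{L^2}+(\dot\tau y',y')_{L^2} \quad\mbox{for a.e. } t.
\end{equation}
In particular, if $\|f\|\leq C\|(y,\dot y)\|_{X^1}$ for a.e.\ $t$ and $(y,\dot y)|_{t=0}=0$, then $y=0$.
\end{lemma}

\begin{proof}
The pair $(y,\dot y)$ is continuous with values in $L^2\times H^{-1}$ and bounded in $X^1$, so its initial value lies in $X^1$.
Let $\rho_\varepsilon$ be a standard mollifier in $s$ and put $y_\varepsilon=\rho_\varepsilon*y$.
Then $f_\varepsilon:=\ddot y_\varepsilon-(\tau y_\varepsilon')'=\rho_\varepsilon*f+R_\varepsilon y'$, where
\[
R_\varepsilon g=\bigl(\rho_\varepsilon*(\tau g)-\tau(\rho_\varepsilon*g)\bigr)'
=\int_\T\rho_\varepsilon'(s-\sigma)(\tau(\sigma)-\tau(s))g(\sigma)\dd\sigma-\tau'(\rho_\varepsilon*g).
\]
The second expression shows that $\|R_\varepsilon g\|\lesssim\|\tau'\|_{L^\infty}\|g\|$ uniformly in $\varepsilon$.
The first shows that $\|R_\varepsilon g\|\to0$ for $g\in H^1$, and hence for every $g\in L^2$.
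Thus $f_\varepsilon\to f$ in $L^2(0,T;L^2)$.

For $y_\varepsilon$ and for $y_\varepsilon-y_\delta$, which are smooth in $s$, the identity \eqref{EI} is an integration by parts.
Applying it to $y_\varepsilon-y_\delta$ and using Gronwall's inequality, we see that $(y_\varepsilon,\dot y_\varepsilon)$ converges in $C^0([0,T];X^1)$.
We may therefore pass to the limit in the time-integrated identity for $y_\varepsilon$.
The last assertion follows from \eqref{EI} and Gronwall's inequality.
\end{proof}

\begin{proposition}\label{Prop:equiv}
Let $(\x,\tau)$ belong to the class \eqref{Class} with $m=3$ and satisfy \eqref{Eq}.

{\rm (1)} If \eqref{Constraint} holds, then $\|\x''\|\geq\sqrt{2\pi}$ and \eqref{BVP} holds, so that $\tau=\tau[(\x,\dot{\x})]$.

{\rm (2)} If \eqref{IC}--\eqref{BVP} hold and $\tau$ is positive and Lipschitz continuous on $\T\times[0,T]$, then \eqref{Constraint} holds.
\end{proposition}

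\begin{proof}
Put $h=|\x'|^2-1$, so that $h'=2\x'\cdot\x''$ and $h''=2|\x''|^2+2\x'\cdot\x'''$.
Expanding $\ddot h=2|\dot{\x}'|^2+2\x'\cdot(\tau\x')''$, we find
\[
\ddot h-(\tau h')'=\tau'h'+2\tau''h+2(\tau''-|\x''|^2\tau+|\dot{\x}'|^2).
\]
If $h=0$, this is \eqref{BVP}, and $\|\x''\|\geq\|\x'\|=\sqrt{2\pi}$ by Wirtinger's inequality.
Under the assumptions of (2), the $L^2$ norm of the right-hand side is at most $C\|h\|_{H^1}$, and $(h,\dot h)|_{t=0}=0$.
Hence $h=0$ by Lemma \ref{lem:energy}.
\end{proof}

\section{Well-posedness of the problem}\label{sec:WP}
For $U=(\x,\vv)\in X^m$ with $\|\x''\|>0$ and $\|\vv'\|>0$, we define
\begin{align*}
E_m(U)&=\sum_{j=0}^{m-1}\Bigl(\|\ds^j\x\|^2+\|\ds^j\vv\|^2+\|\sqrt{\tau[U]}\,\ds^{j+1}\x\|^2\Bigr),\\
N(U)&=E_3(U)+\|\x''\|^{-2}+\|\vv'\|^{-2}.
\end{align*}
The quantity $N$ controls every constant in the proof.
Indeed, if $N(U)\leq R$, then $\|\x''\|^2$ and $\|\vv'\|^2$ lie in $[R^{-1},R]$, so that \eqref{T1} gives successively
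\begin{equation}\label{Control}
\tau[U]\simeq1,\qquad E_m(U)\simeq\|U\|_{X^m}^2,\qquad U\in\mathcal{B}_M.
\end{equation}
Here $M$ and the bounds for $\tau[U]$ depend only on $R$, and the constants in the second relation only on $m$ and $R$.

\begin{proof}[Proof of Theorem \ref{Th:LWP}]
{\bf Approximate solutions}.
Let $P_n$ be the orthogonal projection of $L^2$ onto the trigonometric polynomials of degree at most $n$.
We look for a pair $U_n=(\x_n,\vv_n)$ of such polynomials satisfying
\begin{equation}\label{Galerkin}
\dot{\x}_n=\vv_n,\quad \dot{\vv}_n=P_n(\tau_n\x_n')',\quad \tau_n=\tau[U_n],\quad U_n(0)=(P_n\x_0^\ini,P_n\x_1^\ini).
\end{equation}
By \eqref{CC} and Wirtinger's inequality, $\|\x_0^{\ini\,\prime\prime}\|\geq\sqrt{2\pi}$.
We take $n$ so large that $\|\x_n''(0)\|\geq1$ and $\|\vv_n'(0)\|\geq(2M_*)^{-1}$.
Since also $\|U_n(0)\|_{X^3}\leq M_*$, by \eqref{T1} we can fix $R=R(M_*)$ such that $N(U_n(0))<R-1$.

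By \eqref{T3}, the system \eqref{Galerkin} is an ordinary differential equation with a locally Lipschitz vector field
on the open subset $\{\|\x''\|>0,\ \|\vv'\|>0\}$ of a finite-dimensional space.
By \eqref{Control}, the set $\{N\leq R\}$ is contained in a compact part of this open set.
Hence the solution exists and can be continued as long as $N(U_n)\leq R$.

\medskip
{\bf Uniform bounds}.
Consider a time interval on which $N(U_n)\leq R$.
By \eqref{Control} and \eqref{T2} we have $\|\tau_n\|_{H^3}\leq C(R)$, and then $\|\dot U_n\|_{X^2}\leq C(R)$ by \eqref{Galerkin}.
Applying \eqref{T3} to the values of $U_n$ at two times, we obtain a bound for $\dot\tau_n$ as well. Altogether,
\begin{equation}\label{Lip}
\|\dot U_n\|_{X^2}+\|\tau_n\|_{H^3}+\|\dot\tau_n\|_{L^\infty}\leq C(R).
\end{equation}
For $0\leq j\leq m-1$, the function
\[
\bm{g}_j=\ds^j(\tau_n\x_n')'-(\tau_n\ds^j\x_n')'
\]
is a linear combination of the products $(\ds^i\tau_n')(\ds^{j-i}\x_n')$ with $0\leq i\leq j$.
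Hence, by \eqref{Product} and \eqref{T2},
\begin{equation}\label{Comm}
\|\bm{g}_j\|\lesssim\|\tau_n\|_{H^2}\|\x_n\|_{H^m}+\|\tau_n\|_{H^m}\|\x_n\|_{H^2}\leq C(m,R)\|U_n\|_{X^m}.
\end{equation}
We use \eqref{EI} with $\tau=\tau_n$ and $y=\ds^j\x_n$.
Since $P_n\dot y=\dot y$, we have $(f,\dot y)_{L^2}=(\bm{g}_j,\dot y)_{L^2}$. Summing over $j$ gives
\begin{equation}\label{EE}
\ddt E_m(U_n)\leq C(m,R)E_m(U_n).
\end{equation}
The case $m=3$ of \eqref{EE}, together with the bound for $\dot U_n$ in \eqref{Lip}, shows that $\ddt N(U_n)\leq C_*$ with $C_*=C_*(R)>0$.
Put $T=1/C_*$, which depends only on $M_*$.
Then $N(U_n)$ cannot reach $R$ by the time $T$.
Thus $U_n$ exists on $[0,T]$, the estimates above hold there,
and \eqref{EE} bounds $U_n$ in $C^0([0,T];X^m)$ uniformly in $n$.

\medskip
{\bf Passage to the limit}.
The embedding $X^m\subset X^2$ is compact.
By \eqref{Lip} and the Arzel\`a--Ascoli theorem, a subsequence of $\{U_n\}$ converges in $C^0([0,T];X^2)$ to some $U=(\x,\dot{\x})$.
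The limit takes values in $\mathcal{B}_M$ and is bounded in $X^m$.
By \eqref{T3}, $\tau_n\to\tau:=\tau[U]$ in $C^0([0,T];H^1)$ along the subsequence.
By \eqref{Control} and \eqref{Lip}, $\tau$ is Lipschitz continuous on $\T\times[0,T]$ and $\tau\geq C(R)^{-1}$.
Testing \eqref{Galerkin} with a fixed trigonometric polynomial, integrating in time, and letting $n\to\infty$,
we see that $(\x,\tau)$ satisfies \eqref{Eq} and \eqref{IC}. It satisfies \eqref{BVP} by the definition of $\tau$.

For $0\leq j\leq m-1$, the computation \eqref{Comm} applied to $(\x,\tau)$ shows that $y=\ds^j\x$ satisfies the assumptions of Lemma \ref{lem:energy}.
Hence $U\in C^0([0,T];X^m)$.
If $\tau\in C^0([0,T];H^k)$ with $1\leq k\leq m-2$, then \eqref{BVP} gives $\tau\in C^0([0,T];H^{k+2})$.
Starting from $k=1$, we arrive at \eqref{Class}.
Finally, \eqref{Constraint} holds by Proposition \ref{Prop:equiv} (2).

\medskip
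{\bf Uniqueness}.
Let $(\tilde{\x},\tilde\tau)$ be any solution of \eqref{Eq}--\eqref{IC} in the class \eqref{Class}, on $[0,T]$ or on a shorter interval,
and put $\tilde U=(\tilde{\x},\partial_t\tilde{\x})$.
By Proposition \ref{Prop:equiv} (1), we have $\tilde\tau=\tau[\tilde U]$, and $\tilde U$ takes values in $\mathcal{B}_M$ after $M$ is enlarged.
For $y=\x-\tilde{\x}$, the estimate \eqref{T3} gives
\[
\|\ddot y-(\tau y')'\|=\|((\tau-\tilde\tau)\tilde{\x}')'\|\lesssim\|\tau-\tilde\tau\|_{H^1}\lesssim\|(y,\dot y)\|_{X^1}.
\]
Lemma \ref{lem:energy} yields $\tilde{\x}=\x$, and hence $\tilde\tau=\tau$.
\end{proof}

\section{Blow-up criterion}\label{sec:BUC}

\begin{proof}[Proof of Theorem \ref{Th:BUC}]
By \eqref{Eq}, the mean of $\x$ over $\T$ is an affine function of $t$.
After subtracting it, we may assume that $\x$ and $\dot{\x}$ have mean zero.
The constraint gives $\x'\cdot\dot{\x}'=0$, so that $(\dot{\x},\ddot{\x})_{L^2}=0$ and $c=\|\dot{\x}\|$ is constant.
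If $c=0$, the string is at rest, $\tau=0$, and the solution is global. We therefore assume $c>0$ and put
\[
A=\|\dot{\x}'\|,\quad B=\|\x''\|,\quad K=\|\x'''\|,\quad D=\|(\x,\dot{\x})\|_{X^3},\quad \theta=\|\sqrt{\tau}\|.
\]
Wirtinger's inequality gives $A\geq c$ and $\|\x\|\leq\sqrt{2\pi}\leq B\leq K$. By assumption, $K\in L^2(0,T)$.
We bound $B$, $A$, and $D$ in this order. Implicit constants may depend on the solution but not on $t\in[0,T)$.

\medskip
{\bf Bound for $B$}.
Integrating the identity $\ddt(\x,\dot{\x})_{L^2}=c^2-\theta^2$, we see that $\theta\in L^2(0,T)$, so that $\theta K\in L^1(0,T)$.
Lemma \ref{lem:log} gives \eqref{Key}, and therefore
\[
\|\sqrt{\tau}\|_{L^\infty}\leq\min\sqrt{\tau}+\tfrac12\|\sqrt{\tau}(\log\tau)'\|_{L^1}\lesssim\theta B.
\]
Integrating \eqref{BVP} over $\T$, we get $A=\|\sqrt{\tau}\x''\|\lesssim\theta B^2$. Hence
\[
\ddt B^2=-2(\x''',\dot{\x}')_{L^2}\lesssim\theta KB^2.
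\]
By Gronwall's inequality $B\lesssim1$, and consequently $A\lesssim\theta$.

\medskip
{\bf Bound for $A$}.
Now \eqref{T1} holds uniformly in $t$, so that $\|\tau\|_{H^1}\lesssim A^2$.
Since $\dot{\x}'\cdot\ddot{\x}'=\dot{\x}'\cdot(\tau\x'''+2\tau'\x'')$, we have
\begin{equation}\label{EstA}
\ddt A^2\leq2\|\dot{\x}'\cdot\ddot{\x}'\|_{L^1}\lesssim KA^3\lesssim\theta KA^2.
\end{equation}
Thus $A\simeq1$. By \eqref{T1}, $\tau\simeq1$ and $\|\tau\|_{H^1}\lesssim1$. In particular, $e(\x'')\simeq D^2$.

\medskip
{\bf Bound for $D$}.
From \eqref{BVP} and the bounds just obtained, we get $\|\tau\|_{H^2}\lesssim D$ and $\|\tau\|_{H^3}\lesssim D^2$.
The coefficient and the right-hand side of \eqref{BVP} are of class $C^1$ in $t$ with values in $L^1$.
By Lemma \ref{lem:solve}, $\tau$ is therefore of class $C^1$ with values in $H^1$, and with the middle inequality of \eqref{EstA} we obtain
\[
\|\dot\tau\|_{L^\infty}\lesssim\|\dot{\x}'\cdot\ddot{\x}'-\tau\x''\cdot\dot{\x}''\|_{L^1}\lesssim D.
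\]
We apply Lemma \ref{lem:energy} on compact subintervals of $[0,T)$ to $y=\x''$, for which $f=2\tau'\x'''+3\tau''\x''+\tau'''\x'$.
Using $\x'\cdot\dot{\x}''=-\x''\cdot\dot{\x}'$ in the contribution of the last term, we find
\[
|(f,\dot{\x}'')_{L^2}|\lesssim\|\tau\|_{H^2}KD+\|\tau\|_{H^3}KA\lesssim KD^2.
\]
As $1\lesssim K\lesssim D$, the identity \eqref{EI} yields
\[
\ddt e(\x'')\lesssim D^2+KD^2+DK^2\lesssim Ke(\x'').
\]
Hence $D\lesssim1$ on $[0,T)$.

Since also $A\geq c$, Theorem \ref{Th:LWP} applies to the data $(\x,\dot{\x})(t_0)$ with one and the same $M_*$ for all $t_0\in[0,T)$.
Choosing $t_0$ close to $T$ and using uniqueness, we extend the solution beyond $T$.
\end{proof}

\end{document}
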